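# Sharp scaling law for nuclear Zeno stabilisation of an optical transition in quantum dot–cavity systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well photon scattering can stabilise the optical resonance of a quantum dot coupled to $N$ nuclear spins. Nutz *et al.* analysed this problem to second order in the delay $\tau$ and simulated it for eight spins. We treat their scattering model to all orders, for arbitrary interacting nuclear Hamiltonians, and bound the decay of the intensity autocorrelation $g^{(2)}(\tau)$ without using a spectral gap. For large ensembles we prove a matching lower bound: within constant factors, the largest loss of correlation up to delay $\tau$ is $\min\{1,\,b^2\tau^2,\,b^2(N+R\tau)/(R+k)^2\}$. Here $R$ is the photon flux, $b$ a local nuclear frequency and $k$ the strength of the Knight field. We also find the exact slope of the linear decay. Without a Knight field, stabilisation sets in at $R\sim b\sqrt N$, and the slope equals that of ideal projective measurements. With the Knight field of a resident electron, weak driving gains at most a constant factor and can accelerate the decay. The results extend to Markovian resonance noise.

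## I. Introduction

A quantum dot (QD) in a cavity can imprint a large phase on a reflected photon, which makes it a candidate for entangling light [1,2]. The phase is useful only while the QD stays resonant, and the Overhauser field of some $10^4$–$10^6$ nuclear spins makes the resonance wander [3]. One proposed remedy is the quantum Zeno effect [4]. Klauser, Coish and Loss showed by a short-time expansion that projective measurements preserve the Overhauser field [5]. Nutz *et al.* observed that each scattered photon is an imperfect measurement of this field, and that the outcome is visible in the cross-polarised intensity autocorrelation $g^{(2)}(\tau)$ [6]. Their main result gives the two-photon detection probability to second order in the intervals between scattering events. It has no remainder estimate, and so does not establish how long stabilisation lasts or what flux a large ensemble needs.

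Later QD work has addressed Zeno and anti-Zeno effects for the electron spin [7–9]. Recent general criteria are expressed through a survival probability [10] or a Liouvillian gap [11], which must first be computed. Rigorous error bounds for frequent kicks and general operations [12,13] depend on spectral gaps of the applied operation, and for generic hyperfine couplings these are exponentially small in $N$. Many-body studies that aim to control the whole state arrive at measurement rates [14] or energy gaps [15] proportional to $N$.

In this work we control the measured correlation function directly, within the model of Ref. [6]. We first derive an upper bound on its decay for every nuclear Hamiltonian, steady state and delay, Eq. (19). We then find the slope of the linear decay with an error uniform in $N$, Eq. (29). These lead to a two-sided scaling law at all delays, Eq. (32), which fixes both the flux needed for stabilisation and its duration. The argument uses an almost conserved energy, as in the theory of prethermalisation [16,17], together with operator versions of the martingale estimates of Kipnis and Varadhan [18,19].

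## II. Photon scattering as a random phase kick on the nuclear spins

We start from the model of Ref. [6], with $\hbar=1$. Horizontally polarised photons of frequency $\omega$ arrive at Poisson rate $R>0$ and scatter instantaneously. One circular component is reflected with amplitude

$$
\hat r=\frac{(\omega-\omega_c-i\pi\kappa)(\omega-\omega_0-\hat\Delta)-g^2}{(\omega-\omega_c+i\pi\kappa)(\omega-\omega_0-\hat\Delta)-g^2},\tag{1}
$$

and the other with the empty-cavity amplitude $r_0=\hat r|_{g=0}$. Here $\omega_0$ and $\omega_c$ are the QD and cavity frequencies, $g$ and $\kappa$ set the QD–cavity and cavity–port couplings, and $\hat\Delta$ is the Overhauser shift operator. Detection in the co- or cross-polarised channel acts on the nuclei through $M_{H/V}=(\hat r\pm r_0)/2$.

Define a shift $\ell$ and a half-width $\gamma$ by $g^2/(\omega-\omega_c+i\pi\kappa)=\ell-i\gamma$, and let $x=(\omega_0+\ell+\hat\Delta-\omega)/\gamma$. Then $\hat r=r_0(x+i)/(x-i)$, so that

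$$
\hat r=-r_0U,\qquad U=e^{-i\theta(x)},\qquad \theta(x)=2\arctan x,\qquad O\equiv M_V^\dagger M_V=\frac1{1+x^2}.\tag{2}
$$

A scattering event of unrecorded polarisation therefore acts as

$$
M_H\rho M_H^\dagger+M_V\rho M_V^\dagger=\tfrac12\rho+\tfrac12U\rho U^\dagger .\tag{3}
$$

On average, the light applies one fixed unitary kick at Poisson rate $\nu=R/2$. With primes denoting derivatives, we have

$$
\theta'=2O,\qquad |O'|\le O\le1,\qquad O'^2\le4O^3,\qquad |O''|\le\min\{2,6O^2\}.\tag{4}
$$

Between events the nuclei evolve under

$$
H_N=H_0+kx,\tag{5}
$$

where $kx$ is the Knight term of the QD ground state. Up to a constant, Ref. [6] has $k=\gamma/2$ and a nuclear Zeeman Hamiltonian $H_0$. The opposite sign of the Knight field gives $k=-\gamma/2$, and a ground state without hyperfine coupling gives $k=0$. We allow $H_0$ and $x$ to be any finite Hermitian matrices. Throughout we assume

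$$
k\ge0\ \text{ or }\ k\le-2R,\qquad\text{and set}\qquad E=|R+k| .\tag{6}
$$

This covers the weak-driving regime $R\ll\gamma$ in all three cases. It implies $R\le E$ and $R+|k|\le3E$.

## III. Nuclear two-time correlation function to all orders

In Ref. [6], $g^{(2)}(\tau)$ is a sum over histories with $n$ time-ordered intermediate events, weighted by $e^{-R\tau}R^n$. As for any Poissonian sequence of measurements [20], this sum is the Dyson series of a master equation. By Eq. (3), its Heisenberg generator is

$$
\mathcal LX=i[H_N,X]+\nu\nabla X,\qquad \nabla X=U^\dagger XU-X,\qquad T_t=e^{t\mathcal L}.\tag{7}
$$

Let $\rho$ be any steady state, and write $\langle X\rangle=\mathrm{Tr}\,\rho X$. The purity of a state decreases at the rate $\nu\,\mathrm{Tr}(U\rho U^\dagger-\rho)^2$. Hence $\rho$ commutes with $U$, and therefore with $x$ and $H_N$. It follows that $M_V\rho M_V^\dagger=\rho O$ and

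$$
g^{(2)}(\tau)=g^{(2)}(0)-\frac{D(\tau)}{\langle O\rangle^2},\qquad D(\tau)=\langle O^2\rangle-\langle O\,T_\tau O\rangle .\tag{8}
$$

The loss of correlation $D(\tau)$ is the quantity we wish to find.

The state $\langle\cdot\rangle$ is cyclic on the algebra generated by $H_0$ and $x$, in which we work. We set $(X,Y)=\langle X^\dagger Y\rangle$, $\|X\|_p=\langle|X|^p\rangle^{1/p}$ and $\|X\|=\|X\|_2$. For Hermitian $A,\tilde A$ with spectral projectors $\Pi_a,\tilde\Pi_{\tilde a}$, the weights $\langle\Pi_a\tilde\Pi_{\tilde a}\rangle$ are non-negative. Expanding in them gives

$$
\|f(A)-f(\tilde A)\|\le\|f'\|_\infty\|A-\tilde A\| .\tag{9}
$$

In a common eigenbasis of $x$ and $\rho$ we have $\|X\|^2=\sum_{ij}\rho_j|X_{ij}|^2$, so bounds on matrix elements give bounds on norms. For an element $ij$ put

$$
\xi=x_i-x_j,\qquad \phi=\theta(x_i)-\theta(x_j),\qquad q=(1-ix_i)(1+ix_j).
$$

Then $|q|\ge1$ and $(\nabla X)_{ij}=(e^{i\phi}-1)X_{ij}$. With $O_i=O(x_i)$, direct calculation gives

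$$
e^{i\phi}-1=\frac{2i\xi}{q},\qquad \frac1q-O_i=\frac{i\xi}{q(1+ix_i)} .\tag{10}
$$

We also have

$$
-2\,\mathrm{Re}(X,\mathcal LX)=\nu\|\nabla X\|^2,\qquad |(X,\nabla B)|\le\|\nabla X\|\,\|B\| ,\tag{11}
$$

so $T_t$ and its adjoint $T_t^*$ are contractions.

Let $X(t)$ be the unitary Heisenberg evolution of $X$ for one realisation of the kick times, and let $\mathbb E$ average over realisations. Define

$$
\sigma_t(X)^2=\tfrac12\mathbb E\|X(t)-X\|^2=\|X\|^2-\mathrm{Re}(X,T_tX).\tag{12}
$$

Thus $\sigma_t$ is a seminorm, $\sigma_t(X)\le\sqrt2\|X\|$, and $D(\tau)=\sigma_\tau(O)^2$. We need two estimates of $\sigma_t$, modelled on those for classical Markov processes [18,19].

Suppose first that $\mathcal LX=\nu\nabla B$. Equation (11) and the Cauchy–Schwarz inequality give

$$
\sigma_t(X)^2=-\mathrm{Re}\int_0^t(T_u^*X,\nu\nabla B)\,du\le\sqrt{\nu t}\,\|B\|\Big[\nu\int_0^t\|\nabla T_u^*X\|^2du\Big]^{1/2}.
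$$

The bracket equals $\|X\|^2-\|T_t^*X\|^2=2\sigma_t(X)^2-\|X-T_t^*X\|^2$. Hence

$$
\sigma_t(X)\le\sqrt{Rt}\,\|B\| .\tag{13}
$$

Suppose more generally that $\mathcal LX=G+S$, with $G=\nu\nabla B$. If $n_u$ counts the kicks up to time $u$, then

$$
X(t)-X=\int_0^t(\nabla X)(u^-)\,(dn_u-\nu\,du)+\int_0^tG(u)\,du+\int_0^tS(u)\,du .
$$

The first term is a martingale with mean square norm $\nu t\|\nabla X\|^2$. The last has norm at most $t\|S\|$. The middle term has mean square norm

$$
I=2\,\mathrm{Re}\int_0^t(G,y_u)\,du,\qquad y_u=\int_0^uT_vG\,dv .
$$

Since $\dot y=\mathcal Ly+G$, Eq. (11) gives $I=\|y_t\|^2+\nu\int_0^t\|\nabla y_u\|^2du$. It also gives $I\le2\nu\|B\|\int_0^t\|\nabla y_u\|du\le2\|B\|\sqrt{\nu tI}$, so that $I\le4\nu t\|B\|^2$. The triangle inequality now yields

$$
\Big|\sigma_t(X)-\tfrac12\sqrt{Rt}\,\|\nabla X\|\Big|\le\sqrt{Rt}\,\|B\|+t\|S\| .\tag{14}
$$

## IV. Stabilisation bound for an arbitrary nuclear Hamiltonian

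The kicks supply a mean phase $\nu\theta(x)$ per unit time. We add this light shift to the nuclear energy and consider

$$
Q=H_0+V,\qquad V=kx+\nu\theta(x).\tag{15}
$$

If $Y$ commutes with $Q$, then $i[H_N,Y]=-i\nu[\theta,Y]$, and so

$$
(\mathcal LY)_{ij}=\nu(e^{i\phi}-1)F(\phi)Y_{ij},\qquad F(\phi)=\frac{e^{i\phi}-1-i\phi}{e^{i\phi}-1},\tag{16}
$$

where $F(0)=0$ and $|\phi|<2\pi$. The term linear in $\phi$ has cancelled, which is why small level spacings do no harm.

To bound $F$, write $x_i=\tan\alpha_i$ with $|\alpha_i|<\pi/2$. Then

$$
|\xi|=\frac{2\sin(|\phi|/2)}{\cos(\phi/2)+\cos(\alpha_i+\alpha_j)}\ge2\tan\frac{|\phi|}4 .\tag{17}
$$

Moreover,

$$
|e^{i\phi}-1-i\phi|\le\int_0^{|\phi|}|e^{iv}-1|\,dv=4[1-\cos(\phi/2)].
$$

Dividing by $2\sin(|\phi|/2)$ gives $|F(\phi)|\le2\tan(|\phi|/4)\le|\xi|$.

Now take $Y=Q$, and let $J=i[H_0,x]$ be the velocity of the detuning. Equation (16) reads $\mathcal LQ=\nu\nabla B$ with $|B_{ij}|\le|\xi Q_{ij}|=|J_{ij}|$. Equation (13) then gives $\sigma_\tau(Q)\le\sqrt{R\tau}\|J\|$.

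It remains to pass from $Q$ to $O$. By Eqs. (4) and (6),

$$
V'=k+RO,\qquad EO\le|V'|\le3E .\tag{18}
$$

Thus $V$ is strictly monotonic, and $O=f(V)$ with $|f'|=|O'/V'|\le1/E$. Applying Eq. (9) to each realisation gives

$$
\sigma_\tau(O)\le\sigma_\tau(V)/E\le[\sigma_\tau(H_0)+\sigma_\tau(Q)]/E .
$$

We arrive at our first result,

$$
\boxed{\;D(\tau)\le\frac{\big(\sqrt2\,\|H_0\|+\sqrt{R\tau}\,\|J\|\big)^2}{(R+k)^2}\;}\tag{19}
$$

for every $H_0$ and $x$, every steady state and every $\tau\ge0$. No level spacing or Hilbert space dimension appears. The norms are root-mean-square values, so an extensive Hamiltonian in an unpolarised ensemble enters only through $\|H_0\|\propto\sqrt N$.

## V. Zeno and anti-Zeno evolution of a large nuclear ensemble

We now show that both terms in Eq. (19) describe real decay. Let $b>0$ be a frequency such that

$$
\|H_0\|_4\le b\sqrt N,\qquad \|J\|_4\le b,\qquad \|[H_0,J]\|\le b^2,\qquad \|[x,J]\|\le b/\sqrt N .\tag{20}
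$$

Such a $b$ always exists. Section VI shows that it can be chosen independently of $N$ for a broad class of spin Hamiltonians, including that of Ref. [6]. We write

$$
\epsilon=b\sqrt N/E,\qquad s=b^2R\tau/E^2 ,
$$

and use $C$ for absolute constants that may change from line to line.

We use a published estimate [21,22] on the Fréchet derivatives $\partial h_A$ and $\partial^2h_A$ of the matrix function $A\mapsto h(A)$. For Hermitian $A$ and $h\in C^2(\mathbb R)$, independently of dimension,

$$
\|\partial h_A[X]\|_p\le C\|h'\|_\infty\|X\|_p\quad(p=2,4),\qquad
\|\partial^2h_A[X,Y]\|\le C\|h''\|_\infty\|X\|_4\|Y\|_4 .\tag{21}
$$

These are stated for Schatten norms. They carry over to our norms by Cauchy–Schwarz, because $\langle\cdot\rangle$ is a mixture of normalised traces on invariant blocks. For $\delta=i[A_1,\cdot\,]$ with $A_1$ Hermitian, the chain rule gives

$$
\delta h(A)=\partial h_A[\delta A],\qquad \delta\,\partial h_A[X]=\partial h_A[\delta X]+\partial^2h_A[\delta A,X].\tag{22}
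$$

**Quadratic decay.** Let $\dot O=i[H_0,O]=\partial O_x[J]$. The Zeno time of Ref. [6] is $\tau_z=1/\|\dot O\|\ge1/b$. Since $\mathcal LO=-\mathcal L^*O=\dot O$, we have $D'(0)=0$ and $D''(t)=(\dot O,T_t\dot O)$. Equations (10) and (20)–(22) give

$$
\|\mathcal L\dot O\|\le\|[H_0,\dot O]\|+(R+|k|)\|[x,\dot O]\|\le Cb\Lambda,\qquad \Lambda=b+E/\sqrt N .
$$

Using $\|T_t\dot O-\dot O\|\le t\|\mathcal L\dot O\|$ and integrating twice, we find

$$
\frac{\tau^2}{2\tau_z^2}\big(1-Cb\tau_z\Lambda\tau\big)\le D(\tau)\le\frac{\tau^2}{2\tau_z^2}.\tag{23}
$$

For bounded $b\tau_z$, the quadratic law thus survives until $\tau\sim1/\Lambda$, even if many photons have scattered by then.

**Linear decay.** For longer delays we construct an operator close to $O$ to which Eq. (14) applies with small errors. Assume for now that $\epsilon\le1$, so that $b/E\le1/\sqrt N$. By Eqs. (4) and (18), the function $f$ of Sec. IV satisfies

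$$
|f''|=\Big|\frac{O''}{V'^2}-\frac{RO'^2}{V'^3}\Big|\le\frac{10}{E^2}.\tag{24}
$$

Extend $f$ from the smallest interval containing the spectrum of $V$ by letting $f''$ fall rapidly to zero outside it. This gives a $C^2$ function on $\mathbb R$ that obeys the same bound on $f''$ and has $|f'|\le2/E$.

Set $Y=f(Q)$ and $P=i[x,Y]=-\partial f_Q[J]$. Since $\|[H_0,Q]\|_4=\|[H_0,V]\|_4\le CEb$, Eqs. (20)–(22) give

$$
\|P\|_4\le\frac{Cb}E,\qquad \|[x,P]\|\le\frac{Cb}{E\sqrt N},\qquad \|[H_0,P]\|\le\frac{Cb^2}E .\tag{25}
$$

We can also identify $P$ to leading order. The difference

$$
\partial f_Q[J]-\partial f_V[J]=\int_0^1\partial^2f_{V+uH_0}[H_0,J]\,du
$$

has norm at most $C\epsilon b/E$. The elements of $\partial f_V[J]$ are $J_{ij}$ times the divided difference of $f$ at $V_i,V_j$, which differs from $f'(V_i)$ by at most $C|\xi|/E$. Therefore

$$
\|P+f'(V)J\|\le\frac{Cb}E\big(\epsilon+N^{-1/2}\big).\tag{26}
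$$

Next we add a correction that cancels the leading part of $F$ in Eq. (16). Let

$$
X=Y+z(x)P,\qquad z=-RO^2/V' .
$$

Equations (4) and (18) give $|z|\le R/E\le1$ and $|z'|\le3R/E$. By Eqs. (9) and (25), $\|X-O\|\le C\epsilon$. The remainder $S=i[H_0,zP]$ obeys

$$
\|S\|\le\|[H_0,z]\|_4\|P\|_4+\|z\|_\infty\|[H_0,P]\|\le CRb^2/E^2 .
$$

The rest of $\mathcal L(zP)$ has elements $-\xi^2z_i(k+R/q)Y_{ij}$. The two identities in Eq. (10) imply

$$
\nu(e^{i\phi}-1)\Big[i\xi O_i+\xi^2\frac{O_i+z_i}{1+ix_i}\Big]=R\xi^2\Big(\frac{z_i}q-z_iO_i-O_i^2\Big),\tag{27}
$$

and our choice of $z$ makes the right side equal to $\xi^2z_i(k+R/q)$. Together with Eq. (16), this shows that $\mathcal LX=\nu\nabla B+S$, where

$$
B_{ij}=\Big[F(\phi)-i\xi O_i-\xi^2\frac{O_i+z_i}{1+ix_i}\Big]Y_{ij}.\tag{28}
$$

To bound the bracket, write $F=1-u\cot u+iu$ with $u=\phi/2=\int_{x_j}^{x_i}O(y)\,dy$. Then $|u-\xi O_i|\le\xi^2/2$. With $w=\tan(|u|/2)$, Eq. (17) gives

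$$
0\le1-u\cot u=1-\frac{\arctan w}{w}+w\arctan w\le\frac43w^2\le\frac{\xi^2}3 .
$$

The last term in the bracket is at most $2\xi^2$ in modulus. Hence $|B_{ij}|\le3\xi^2|Y_{ij}|$, and $\|B\|\le3\|[x,P]\|$.

Finally, $(\nabla X)_{ij}=2(1+i\xi z_i)P_{ij}/q$, so Eq. (10) gives $\|\nabla X-2OP\|\le4\|[x,P]\|$. We insert these estimates and Eqs. (25) and (26) into Eq. (14), and use $\epsilon\sqrt s\le\epsilon+s$. This gives our second result,

$$
\boxed{\;\Big|\sqrt{D(\tau)}-\sqrt{\Gamma\tau}\Big|\le C\Big(\epsilon+\sqrt{\frac sN}+s\Big),\qquad
\Gamma=R\,\Big\|\frac{O\,O'}{k+RO}\,J\Big\|^2\;}\tag{29}
$$

It also holds for $\epsilon>1$, since $D\le1$ and $\Gamma\tau\le s$.

**Matching bounds.** A lower bound requires that the resonance actually moves in the dark. We express this by $b\tau_z\le M$ for a fixed number $M$, a condition checked in Sec. VI. Taylor's theorem and $|O''|\le2$ give

$$
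\|\dot O-O'J\|\le\|[x,J]\|\le b/\sqrt N .\tag{30}
$$

Thus $\|O'J\|\ge b/(2M)$ for $N\ge4M^2$. Since $O'^2\le O|O'|$, Cauchy–Schwarz gives $\|O'J\|^2\le b\|OO'J\|$. With Eq. (18), we obtain

$$
\sqrt{\Gamma\tau}\ge c_0\sqrt s,\qquad c_0=1/(12M^2).\tag{31}
$$

It follows that $D(\tau)/(\Gamma\tau)\to1$ in the window $1\ll N\ll R\tau\ll E^2/b^2$.

Coherent revivals can make $D$ small at particular delays, so we consider $D^*(\tau)=\max_{t\le\tau}D(t)$. Below, $c$ denotes positive constants depending only on $M$. Applying Eq. (23) at $t=\min\{\tau,1/(2CM\Lambda)\}$, and using $b/\Lambda\ge\frac12\min\{1,\epsilon\}$, we get the short-time bound

$$
D^*(\tau)\ge c\min\{1,b^2\tau^2,\epsilon^2\}.
$$

Now fix $C\ge1$ as in Eq. (29), put $s_0=(c_0/4C)^2$, and take $N\ge1/s_0$, which also ensures $N\ge4M^2$. The scaled time $s_1=\min\{s,s_0\}$ is reached at some $t\le\tau$. There are two cases.

- If $\epsilon^2\le s_0s_1$, each of the three errors in Eq. (29) at that time is at most $c_0\sqrt{s_1}/4$. Hence $D^*\ge c_0^2s_1/16\ge c\min\{1,\epsilon^2+s\}$.
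- If $\epsilon^2>s_0s_1$, then $\min\{1,\epsilon^2\}\ge c\min\{1,\epsilon^2+s\}$, and we use the short-time bound.

In both cases $D^*\ge c\min\{1,b^2\tau^2,\epsilon^2+s\}$. Conversely, $D\le1$, Eq. (23) gives $D\le b^2\tau^2/2$, and Eq. (19) gives $D\le3(\epsilon^2+s)$. We have proved that

$$
\boxed{\;c\,\mathcal F(\tau)\le D^*(\tau)\le3\,\mathcal F(\tau),\qquad
\mathcal F(\tau)=\min\Big\{1,\ b^2\tau^2,\ \frac{b^2(N+R\tau)}{(R+k)^2}\Big\}\;}\tag{32}
$$

Equation (32) is our central result. It holds at every delay under Eqs. (6) and (20) and $b\tau_z\le M$, once $N$ exceeds a number depending only on $M$. When $E\gg b\sqrt N$, the loss $D^*$ first grows quadratically. It then stays at a level of order $b^2N/E^2$ until about $N$ photons have scattered, after which it grows linearly and saturates at $\tau\sim E^2/(Rb^2)$.

**Limiting cases.** For $k=0$, Eq. (32) shows that $D^*\ll1$ is possible at delays $\tau\gtrsim1/b$ if and only if $R\gg b\sqrt N$. Stabilisation then lasts for a time of order $R/b^2$. By Eqs. (29) and (30), in the linear window

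$$
g^{(2)}(0)-g^{(2)}(\tau)\simeq\frac{\tau}{R\tau_z^2\langle O\rangle^2}.\tag{33}
$$

This is the slope that the second-order formula of Ref. [6] assigns to ideal projective measurements at the same arrival times. Indeed, there are $R\tau$ intervals of mean square length $2/R^2$, and an interval $t$ contributes $t^2/(2\tau_z^2)$ to $D$. Yet for $\xi\sim N^{-1/2}$, a photon reduces the modulus of a coherence by a fraction of at most order $1/N$.

For a resident electron, $k=\pm\gamma/2$, and any $R\le\gamma/4$ gives $\gamma/4\le E\le3\gamma/4$. Then $D^*$ is within constant factors of

$$
\min\{1,\ b^2\tau^2,\ b^2(N+R\tau)/\gamma^2\},\tag{34}
$$

which never decreases with $R$. Weak light therefore cannot lower $D^*$ below a fixed fraction of its $R\to0$ value. For $\gamma\gg b\sqrt N$ it produces a slope $\Gamma\propto R$, which is an anti-Zeno effect [23]. The ever slower decay with increasing flux described in Ref. [6] thus requires $R\gtrsim|k|$ in a large ensemble.

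The slope can be checked independently at fixed $N$, where standard adiabatic elimination (see, e.g., Ref. [24]) gives the whole curve. Let $x$ be non-degenerate and take $E\to\infty$ at fixed $k/R$. Split $\mathcal L=\mathcal L_0+\mathcal A$, where $\mathcal A=i[H_0,\cdot\,]$ and $\mathcal L_0$ multiplies elements by $\lambda=i\xi(k+R/q)$. For diagonal $X_0$, put $X_1=-\mathcal L_0^{-1}\mathcal AX_0$ and $X_2=-\mathcal L_0^{-1}(\mathcal AX_1)_{\text{off-diag}}$. Then $\mathcal L(X_0+X_1+X_2)=\mathcal WX_0+\mathcal O(E^{-2})$, where $\mathcal W$ is a classical Markov generator with symmetric rates

$$
W_{ij}=-2|(H_0)_{ij}|^2\,\mathrm{Re}\frac1\lambda=\frac{2R\,|(H_0)_{ij}|^2}{|R+kq|^2}.\tag{35}
$$

Duhamel's formula gives $T_\tau O=e^{\tau\mathcal W}O+\mathcal O(E^{-1}+\tau E^{-2})$, with constants that now depend on the level spacings. In this limit $g^{(2)}$ is a positive mixture of exponentials, and the initial slope of $D$ reduces to $\Gamma$ for small $\xi$. At $k=0$ the rates are $2|(H_0)_{ij}|^2/R$, however poorly a photon distinguishes the two states.

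## VI. Application to hyperfine and dipolar spin Hamiltonians

We now verify the assumptions for $N$ spins-$\frac12$ in the unpolarised state, for which Pauli strings are orthonormal. We consider the following class.

- $H_0$ consists of one- and two-spin strings. The moduli of the coefficients of the strings touching any one spin sum to at most $\Omega$.
- $x$ consists of a constant, one-spin strings with coefficients of modulus at most $\alpha/\sqrt N$, and two-spin strings with coefficients of modulus at most $\alpha/N$.

The first condition allows Zeeman and dipolar terms in any geometry. The second keeps the Overhauser broadening bounded relative to $\gamma$.

Let $X$ contain strings on at most $m$ spins. We use the Schur test, which bounds the squared norm of a matrix by the product of its largest absolute column and row sums. In the Pauli basis $[H_0,\cdot\,]$ is Hermitian and raises the number of spins by at most one. Its column for an $m$-spin string has absolute sum at most $2m\Omega$. The same holds for the one-spin part of $x$, with $3\alpha/\sqrt N$ in place of $\Omega$.

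A non-zero commutator with a two-spin string changes the number of spins by exactly one. For the two-spin part of $x$, the raising part has column sums at most $C_m\alpha$ and row sums at most $C_m\alpha/N$. The lowering part is its adjoint. Altogether,

$$
\|[H_0,X]\|\le C_m\Omega\|X\|,\qquad \|[x,X]\|\le C_m\alpha N^{-1/2}\|X\| .\tag{36}
$$

Orthonormality gives $\|H_0\|\le\Omega\sqrt N$ and $\|x-\langle x\rangle\|\le3\alpha$. Quantum hypercontractivity [25] states that $\|X\|_p\le(p-1)^{m/2}\|X\|$ for such an $X$, if it is Hermitian and $p\ge2$. Combining these facts with Eq. (36) proves Eq. (20) with $b=C(\alpha)\Omega$, independently of $N$.

The Hamiltonian of Ref. [6] belongs to this class:

$$
H_0=\sum_j(\omega_j-\bar\omega)I_j^z,\qquad \hat\Delta=\sum_jA_jI_j^z+\frac1{2\omega_e}\sum_{m\ne n}A_mA_nI_m^+I_n^- .\tag{37}
$$

Here $\omega_e$ is the electron Zeeman splitting and $I_j^z$ has eigenvalues $\pm\frac12$. We have removed the mean Zeeman term, which commutes with both $H_N$ and $x$. Take the $A_j$ between fixed positive multiples of $\gamma/\sqrt N$, and hold $\gamma/\omega_e$ and $\langle x\rangle$ fixed. Let the variance of the $\omega_j$ be a fixed positive fraction of $\Omega^2$. Constants may now depend on these choices, but not on $N$.

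It remains to bound $b\tau_z$. We have

$$
J=\sum_{m\ne n}\eta_{mn}I_m^+I_n^-,\qquad \eta_{mn}=\frac{i(\omega_m-\omega_n)A_mA_n}{2\gamma\omega_e},
$$

so that $\sum|\eta_{mn}|^2\ge c\Omega^2$. For distinct $l,m,n$, the coefficient of $I_l^zI_m^+I_n^-$ in $xJ$ is $A_l\eta_{mn}/\gamma+\mathcal O(\Omega N^{-2})$. These operators are orthogonal, so $\|xJ\|\ge c\Omega$ for large $N$. Since $x^2=-\frac12O'x(1+x^2)^2$, Hölder's inequality and hypercontractivity give

$$
\|xJ\|^2\le\tfrac12\|O'J\|\,\|x(1+x^2)^2\|_4\|J\|_4\le C\Omega\|O'J\| .
$$

By Eq. (30), $1/\tau_z\ge c\Omega$ for large $N$. Thus $b\tau_z$ is bounded, and Eq. (32) applies to Eq. (37).

## VII. The scaling law in the presence of Markovian noise

As in Ref. [6], we model fast resonance noise by an independent shift $x\to x+\zeta$ at each scattering event. An overbar denotes the average over $\zeta$. The measured operator becomes $\bar O$, which replaces $O$ in the definitions of $D$ and $\tau_z$, and the generator contains $\nu\overline{\nabla_\zeta}$.

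The arguments of Sec. III apply to $\mathcal LX=\nu\overline{\nabla_\zeta B_\zeta}+S$, with $\|B\|^2$ and $\|\nabla X\|^2$ replaced by their averages. Take $V=kx+\nu\bar\theta$. Then $V'=k+R\bar O$ and $|\bar O'|\le\bar O$. The bound $|F(\phi_\zeta)|\le|\xi|$ also survives, because a common shift leaves $\xi$ unchanged. Hence Eq. (19) holds with the same constants for noise of any strength and distribution.

For the slope, let $K=\sup_x\overline{O^2}/\bar O^2$. The ratio $O(x+\zeta)/O(x)$ and its inverse are at most $2(1+\zeta^2)$, so $K$ is finite whenever $\zeta$ has a finite fourth moment. Equation (4) gives $|\bar O''|\le6\overline{O^2}$ and $\bar O'^2\le4\bar O\,\overline{O^2}$, so the bound in Eq. (24) becomes $10K/E^2$.

Choose $z=-R\overline{O^2}/V'$, which obeys the same bounds as before. Equation (27) holds for each $\zeta$, with $x_i$ and $x_j$ shifted everywhere except in $z_i$. Its average is $\xi^2z_i(k+R\,\overline{q^{-1}})$, which is the required cancellation. We may therefore define $B_\zeta$ by the shifted Eq. (28), and the subsequent estimates hold for each $\zeta$. This proves Eq. (29), with $C$ depending on $K$ and

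$$
\Gamma=R\,\bigg\|\frac{\big(\overline{O^2}\big)^{1/2}\,\bar O'}{k+R\bar O}\,J\bigg\|^2 .\tag{38}
$$

The proof of Eq. (23) is unchanged, and Eq. (31) follows from $\overline{O^2}\ge\bar O^2$. The scaling law (32) therefore holds too, with constants depending on $M$ and $K$. At $k=0$, noise weights each detuning's contribution to the projective slope by the factor $\overline{O^2}/\bar O^2\ge1$.

## VIII. Discussion and Conclusion

Reference [6] attributes stabilisation to the destruction of coherence by scattered photons. In a large ensemble the decisive ingredient is their mean phase. To see this, take $k=0$ and replace each kick by $U$ or $U^\dagger$ with equal probability. The damping rate $\nu(1-\cos\phi)\le R\xi^2$ of every coherence is unchanged, while the light shift disappears. For the spin systems of Sec. VI, Eq. (36) gives $\|[x,[x,J]]\|\le Cb/N$. The proof of Eq. (23) then applies with $\Lambda=b+R/N$, so stabilisation would require $R\gg bN$.

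Unitary kicks are known to produce Zeno dynamics [26], and random phase kicks to imitate measurements [27]. The present results show that the mean phase lowers the many-body threshold by a factor of at least order $\sqrt N$. The light shift makes it energetically costly to change the Overhauser field, and the shot noise of that shift causes the remaining linear decay. For illustration, take $k=0$, $N=10^5$, $b=10^4\,\mathrm{s}^{-1}$ and $R=10^8\,\mathrm{s}^{-1}$. Equation (19) then guarantees $D\le0.021$ for all delays up to $10$ ms, or $100/b$.

Our results concern the scattering model of Ref. [6]. They hold mathematically at any flux satisfying Eq. (6), but the model describes a QD only for $R\ll\gamma$. It omits electron spin relaxation, and also nuclear motion during a scattering event, which can alter the steady state. We have not optimised the constants in the lower bound or treated the range $-2R<k<0$, where the light cancels the Knight field at some detuning. For large $N$, we have not determined the detailed shape of $g^{(2)}$ beyond the linear window.

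Within this model, Eq. (32) determines the flux required for stabilisation and its duration up to constants, and Eq. (29) gives the asymptotically exact decay rate. They indicate that weak-light stabilisation should be sought in transitions whose ground state has little hyperfine coupling. They also suggest an experimental test: the linear slope of $g^{(2)}(\tau)$ should fall as $1/R$ in such a system, and rise in proportion to $R$ when a Knight field dominates.
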